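\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{exam}{Example}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Cex}{C^{\text{exact}}}

\begin{document}

\title{A Short Proof that Exact Repair Is Asymptotically Optimal between MBR and MSR Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ernvall proved that, when the parameters $n$, $k$, and $d$ of a distributed storage system grow with fixed differences, codes with exact repair asymptotically reach the functional repair capacity at every fixed point between the minimum bandwidth regenerating (MBR) and the minimum storage regenerating (MSR) points. This paper gives a short proof that takes no known regenerating code as input. The file is a polynomial whose cyclic shifts satisfy one linear relation, and both reconstruction and repair are done by interpolation. The argument covers the two extreme points, allows any $n$, and needs only $k/d\to1$.

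The form of the theorem that concerns Ernvall's own performance curve is also proved in full, independently of the first argument. The curve is attained by a direct construction from a Reed--Solomon code, and its convergence follows from one chain of inequalities.
\end{abstract}

\section{Introduction}

\subsection{Regenerating Codes}
Let $1\le k\le d<n$. A code with \emph{exact repair} places a file of $B$ symbols from a finite field on $n$ nodes, each holding $\alpha$ symbols, so that any $k$ nodes determine the file. When a node is lost, any $d$ other nodes, the \emph{helpers}, must be able to restore its content by sending $\beta$ symbols each to a \emph{newcomer}. A helper computes these symbols from its own content, knowing which node is lost and which nodes help. The total repair bandwidth is $\gamma=d\beta$. Thus repair is always \emph{symmetric} in this paper: all helpers send equally much.

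As in \cite{ernvall}, symbols may be split, so only the ratios of the parameters matter. Precisely, the capacity $\Cex_{n,k,d}(\alpha,\gamma)$ is the supremum of $\lambda B'$ over all codes with parameters $(\alpha',\gamma',B')$ and all $\lambda>0$ with $\lambda\alpha'\le\alpha$ and $\lambda\gamma'\le\gamma$.

Under \emph{functional repair} the new node may differ from the lost one. Dimakis \emph{et al.} \cite{dimakis} showed that the capacity is then
$$
C_{k,d}(\alpha,\gamma)=\sum_{j=0}^{k-1}\min\left\{\alpha,\frac{d-j}{d}\gamma\right\}.
$$
The only upper bounds we need are
\begin{equation}\label{upper}
\Cex_{n,k,d}(\alpha,\gamma)\le C_{k,d}(\alpha,\gamma)\le k\alpha .
\end{equation}
The second is immediate. The first is the cut-set bound of \cite{dimakis}: nodes $1,\dots,k$ determine the file, and once nodes $1,\dots,j$ are known, node $j+1$ is determined either by its own $\alpha$ symbols or by $(d-j)\beta$ symbols from $d-j$ further helpers.

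For a given $\alpha$, the points between MBR ($s=0$) and MSR ($s=1$) have bandwidths
$$
\gamma_s=(1-s)\alpha+s\,\frac{d\alpha}{d-k+1},\qquad 0\le s\le1 .
$$
When $k$ and $d$ vary, $\gamma_s$ is always formed from their current values.

\subsection{Related Work}
Exact repair is possible without loss at the MBR point \cite{rashmi} and at the MSR point \cite{cadambe,yebarg}. Starting from MSR codes, Ernvall \cite[Theorem 3.2]{ernvall} obtained codes with file size
\begin{equation}\label{curve}
P_{n,k,d}\left(\alpha,\frac{(d-k+i)\alpha}{d-k+1}\right)=\frac{ni\alpha}{n-k+i},\qquad i=1,\dots,k.
\end{equation}
Between these points $P_{n,k,d}$, denoted there by $P^1_{n,k,d}$, is defined by linear interpolation in $\gamma$. His main theorem concerns the parameters $(n_M,k_M,d_M)=(n+M,k+M,d+M)$ and has two forms \cite[Theorems 5.1 and 5.2]{ernvall}:
\begin{align}
\lim_{M\to\infty}\frac{P_{n_M,k_M,d_M}(\alpha,\gamma_s)}{C_{k_M,d_M}(\alpha,\gamma_s)}&=1
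\qquad\text{for fixed } s\in(0,1],\label{curveform}\\
\lim_{M\to\infty}\frac{\Cex_{n_M,k_M,d_M}(\alpha,\gamma_s)}{C_{k_M,d_M}(\alpha,\gamma_s)}&=1
\qquad\text{for fixed } s\in[0,1].\label{capacityform}
\end{align}

Similar asymptotic results hold for layered codes \cite{layered} and for codes made from locally repairable codes \cite{lrc}. Both papers compare with a trivial storage bound, as we do in \eqref{upper}. Goparaju \emph{et al.} \cite{goparaju} improved the curve \eqref{curve}. Determinant codes \cite{determinant}, cascade codes \cite{cascade}, and moulin codes \cite{moulin} reach interior points with a performance that does not depend on $n$. For the exact tradeoff when $d=k$, see the recent preprint \cite{tian}.

\subsection{Organization and Contributions}
Section \ref{main} constructs a code from polynomials, Section \ref{bounds} turns it into lower bounds for the capacity, and Section \ref{close} deduces \eqref{capacityform} under a weaker hypothesis. The code extends the MBR code of \cite{rashmi} with $d=k$ to many variables. Its repair principle comes from determinant and moulin codes, with a cyclic shift taking the place of exterior algebra. We are not aware of an earlier appearance of this variant.

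Section \ref{second} does not use Sections \ref{main}--\ref{close}. It constructs codes attaining \eqref{curve} for all parameters and proves \eqref{curveform}. It combines the placement of short codewords on subsets of nodes \cite{ernvall,layered} with an idea of Ye and Barg \cite{yebarg}, who give each node several evaluation points and let the helpers send sums.

Section \ref{comparison} compares these proofs with the earlier ones.

\section{Main Construction}\label{main}
Fix an integer $t\ge2$. Let $\F$ be a finite field with $|\F|\ge n$ and $|\F|\equiv1\pmod t$. A suitable power of any prime not dividing $t$ is such a field size. Then $\F$ contains $t$ distinct solutions of $\omega^t=1$. Label the nodes by distinct elements of $\F$.

\emph{The file.} Let $V$ be the space of polynomials $f(x_1,\dots,x_t)$ over $\F$ of degree less than $k$ in each variable, so that $\dim V=k^t$. Define linear maps of $V$ by
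$$
(\sigma f)(x_1,\dots,x_t)=f(x_2,\dots,x_t,x_1),
\qquad
T_\omega=\sum_{j=0}^{t-1}\omega^j\sigma^j\quad(\omega^t=1).
$$
Since $\omega\sigma T_\omega=T_\omega$, the images of the $t$ maps $T_\omega$ lie in eigenspaces of $\sigma$ with distinct eigenvalues. Hence one of these maps has rank at most $k^t/t$. Fix that $\omega$. The file is an arbitrary $f\in V$ with
$$
T_\omega f=0,
$$
and node $a$ stores the coefficients of $f(a,x_2,\dots,x_t)$.

\emph{Reconstruction.} Any $k$ nodes recover $f$ by interpolation in $x_1$.

\emph{Repair.} Suppose node $a$ is lost. For each $l=2,\dots,t$, every helper substitutes $x_l=a$ in its stored polynomial and sends the $k^{t-2}$ coefficients of the result. As $d\ge k$, interpolation in $x_1$ gives the newcomer the polynomials $f|_{x_l=a}$ for $l=2,\dots,t$. Setting $x_1=a$ in $T_\omega f=0$ gives
$$
f(a,x_2,\dots,x_t)=-\sum_{j=1}^{t-1}\omega^j f(x_{j+1},\dots,x_t,a,x_2,\dots,x_j).
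$$
In every term on the right, $a$ occupies one of the positions $2,\dots,t$. So the newcomer knows the right side, and the left side is the lost content.

We have obtained a code with exact and symmetric repair and with parameters
\begin{equation}\label{parameters}
\alpha'=k^{t-1},\qquad \beta'=(t-1)k^{t-2},\qquad B'\ge\left(1-\frac1t\right)k^t .
\end{equation}

\begin{exam}
For $t=3$, node $a$ stores $f(a,y,z)$. To repair it, helper $b$ sends $f(b,a,z)$ and $f(b,y,a)$. The newcomer interpolates $f(x,a,z)$ and $f(x,y,a)$, renames the variables, and computes
$$
f(a,y,z)=-\omega f(y,z,a)-\omega^2f(z,a,y).
$$
\end{exam}

\section{Bounds from the Construction}\label{bounds}
It remains to choose $t$ to suit the available bandwidth.

\begin{thm}\label{lower}
For all $1\le k\le d<n$ and $\alpha,\beta>0$,
$$
\Cex_{n,k,d}(\alpha,d\beta)\ge k\alpha-\frac{\alpha^2}{\beta}
\qquad\text{and}\qquad
\Cex_{n,k,d}(\alpha,\alpha)\ge\frac{k^2\alpha}{2d}.
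$$
\end{thm}
\begin{IEEEproof}
The first bound is trivial if $k\beta<\alpha$. Otherwise take $t=\lfloor k\beta/\alpha\rfloor+1\ge2$ and scale \eqref{parameters} to node size $\alpha$. Each helper sends $(t-1)\alpha/k\le\beta$, and the file size is at least $k\alpha-k\alpha/t\ge k\alpha-\alpha^2/\beta$.

For the second bound take $t=2$. Then $\alpha'=k\le d$, $\gamma'=d$, and $B'\ge k^2/2$, and we scale by $\alpha/d$.
\end{IEEEproof}

\section{The Case when $k$ and $d$ Are Close}\label{close}
The capacity form of the main theorem now follows with an explicit error term.

\begin{thm}\label{capacity}
For all $1\le k\le d<n$ and $\alpha>0$,
$$
1\ \ge\ \frac{\Cex_{n,k,d}(\alpha,\gamma_s)}{C_{k,d}(\alpha,\gamma_s)}\ \ge\
\begin{cases}
1-\dfrac{d-k+1}{sk} & \text{if } 0<s\le1,\\[3mm]
\dfrac{k}{2d-k+1} & \text{if } s=0.
\end{cases}
$$
Hence, for fixed $s\in[0,1]$, the ratio tends to $1$ whenever $k\to\infty$ and $k/d\to1$, however $n$ varies. In particular, \eqref{capacityform} holds.
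\end{thm}
\begin{IEEEproof}
The upper bound is \eqref{upper}. For $s>0$ we have $\beta=\gamma_s/d\ge s\alpha/(d-k+1)$. By Theorem \ref{lower} the numerator is at least $k\alpha-(d-k+1)\alpha/s$, and by \eqref{upper} the denominator is at most $k\alpha$. For $s=0$ the numerator is at least $k^2\alpha/(2d)$, and the denominator is $\sum_{j=0}^{k-1}(d-j)\alpha/d=k(2d-k+1)\alpha/(2d)$.
\end{IEEEproof}

\section{A Direct Construction for Ernvall's Curve}\label{second}
We turn to the form \eqref{curveform}. For it to be a statement about codes, the curve \eqref{curve} has to be attained exactly. At $i=k$ this includes the existence of MSR codes, which we do not assume.

\subsection{Construction}
Fix an integer $i$ with $1\le i\le k$ and write
$$
r=n-k,\qquad q=d-k+1,\qquad m=r+i\le n .
$$
In a finite field $\F$ with at least $nq$ elements choose disjoint sets $X_1,\dots,X_n$ of size $q$, and let $X$ be their union. Node $j$ \emph{owns} the points of $X_j$. A \emph{word} is a function $c\colon X\to\F$ satisfying the Reed--Solomon parity checks
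$$
\sum_{x\in X}c(x)\,x^e=0,\qquad e=0,\dots,r-1,
$$
where $0^0=1$. Any $r$ columns of this system form an invertible Vandermonde matrix. Therefore any $r$ values of a word are determined by the others, and the words vanishing outside $m$ given points form a space of dimension $m-r=i$.

\emph{The file.} A \emph{list} is an ordered sequence of $m$ points of $X$ with distinct owners. Let $N$ be the number of lists. The file consists of one word $c_L$ for each list $L$, chosen freely among the words vanishing outside $L$. For $x$ in $L$, the symbol $c_L(x)$ is stored by the owner of $x$. Every node occurs in equally many lists, so
$$
B=iN,\qquad \alpha=\frac{mN}{n}.
$$

\emph{Reconstruction.} Any $k$ nodes miss at most $r$ values of each $c_L$, so they recover the file.

\emph{Repair.} Suppose node $j$ is lost, and fix $d$ helpers. Divide the $\alpha$ lists that meet $X_j$ into $\alpha/q$ \emph{groups} of size $q$, where the lists in a group agree except in the position holding the point of $X_j$. For each group consider the word
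$$
c=\sum_{L\text{ in the group}}c_L .
$$
Each point of $X_j$ lies in exactly one list of the group, so the values of $c$ on $X_j$ are the $q$ lost symbols of the group. Outside $X_j$, the word $c$ can be nonzero only at the $m-1$ points common to these lists. The owner of a common point can compute the value of $c$ there.

At most $n-1-d=r-q$ of these owners are not helpers, so at least $(m-1)-(r-q)=d-k+i$ of them are. The first $d-k+i$ helpers, in the order of the lists, send their values of $c$. This leaves $q$ unknown values on $X_j$ and $r-q$ at common points. That is $r$ in all, so the newcomer recovers $c$. Doing this for every group repairs the node with
$$
\gamma=\frac{(d-k+i)\alpha}{q}.
$$

The repair is symmetric. Indeed, given helpers $h$ and $h'$, take a permutation of $X$ that exchanges $X_h$ with $X_{h'}$ and fixes all other points. It permutes the groups and does not change which positions of a list belong to helpers. So it matches the groups in which $h$ sends a symbol with those in which $h'$ does.

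\subsection{The Performance of the Construction}

\begin{thm}\label{curvethm}
Let $1\le k\le d<n$ and $\alpha>0$. Up to scaling, each point \eqref{curve} is attained by a code with exact and symmetric repair, and $P_{n,k,d}\le\Cex_{n,k,d}$ along the whole curve. Moreover, for $0<s\le1$,
$$
1-\frac{n-k}{sk}\ \le\ \frac{P_{n,k,d}(\alpha,\gamma_s)}{C_{k,d}(\alpha,\gamma_s)}\ \le\ 1 .
$$
In particular, \eqref{curveform} holds.
\end{thm}
\begin{IEEEproof}
The code above has the bandwidth in \eqref{curve} and file size $B=ni\alpha/m=ni\alpha/(n-k+i)$. One field serves for all $i$, so timesharing gives $P_{n,k,d}\le\Cex_{n,k,d}$ between these points too.

Put $u=1+s(k-1)$, so that $\gamma_s=(d-k+u)\alpha/q$, and let $i=\lfloor u\rfloor$. Then $r+i\ge1+i>u\ge sk$. The values in \eqref{curve} increase with $i$, so $P_{n,k,d}(\alpha,\gamma_s)\ge ni\alpha/(r+i)$. By \eqref{upper},
$$
1\ \ge\ \frac{P_{n,k,d}(\alpha,\gamma_s)}{C_{k,d}(\alpha,\gamma_s)}
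\ \ge\ \frac nk\cdot\frac{i}{r+i}
\ \ge\ 1-\frac{r}{r+i}
\ \ge\ 1-\frac{r}{sk}.
$$
For $(n_M,k_M,d_M)$ the last expression is $1-(n-k)/(s(k+M))$, which tends to $1$.
\end{IEEEproof}

\section{Comparison to Earlier Proofs}\label{comparison}

\subsection{Proofs through MSR Codes}
The proof in \cite{ernvall} takes MSR codes for all parameters as given. It lengthens them by induction, using all permuted copies of the system at each step, and checks symmetry by a counting identity. It then evaluates $C_{k,d}$ in closed form and computes four auxiliary limits. The case $s=0$ relies on MBR codes in addition.

Sections \ref{main}--\ref{close} prove \eqref{capacityform} without these steps. Section \ref{second} keeps only the idea of spreading short codewords evenly over the nodes, and it includes the existence of MSR codes. For $i=k$ its code consists of copies of Construction 2 of \cite{yebarg}. The repair proof there first eliminates the lost symbols, then identifies an auxiliary generalized Reed--Solomon code, and finally solves for the lost symbols. Viewing the sum over a group as one word with $r$ erasures replaces these three steps by one.

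\subsection{Proofs through Local Parity Groups}
The canonical layered codes of \cite{layered}, given for $d=k$, place MDS codewords on the blocks of a design and duplicate the design to balance the helpers. The proof in \cite{lrc} uses an existence theorem for locally repairable codes, followed by $n!$ permuted copies. Both spend $n-d$ parity symbols in each local group. At $s=0$ their ratio to the functional capacity tends to $2/(n-d+1)$, so they need a separate MBR code when $d<n-1$. The code of Section \ref{main} needs no balancing and no separate code for $s=0$, and $n$ affects only its field size.

\subsection{Proofs through Determinant Codes}
For $t\le k+1$, determinant codes \cite{determinant,moulin} store $(1-1/t)(k+1)\alpha$ symbols with $\beta=(t-1)\alpha/k$. This is slightly more than \eqref{parameters} guarantees, and Theorem \ref{capacity} could also be deduced from those codes. We therefore claim no new achievable points. Their repair proofs need signed identities for alternating tensors and a rank bound for the helper's message. By giving up the factor $(k+1)/k$, which does not affect the limit, we reduce the repair identity to the substitution $x_1=a$ and the bandwidth to a count of coefficients.

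\section{Conclusions}
Both forms of Ernvall's theorem, together with the codes behind them, have been proved from interpolation and elementary linear algebra. The error is $O(1/M)$ for every fixed $s$ in the stated ranges, and the capacity form holds for arbitrary $n$ as soon as $k\to\infty$ and $k/d\to1$. Like the main construction of \cite{ernvall}, both codes split a node into a very large number of symbols. They were chosen to make the proofs short, and we have not tried to reduce this number.

\end{document}
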